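\documentclass[aps,prl,preprint,groupedaddress]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact exponent for the escape of a transversely localized beam under nonuniform dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider (1+1)D propagation along randomly spaced dielectric bars, a
fraction $p$ of which absorb. Uniform loss leaves transverse localization
intact, but we prove that this nonuniform loss destroys it, however weak it is.
In almost every sample, the beam that survives a distance $z$ is displaced by
$z^{\alpha+o(1)}$, occupies a total width of at most $z^{o(1)}$, and carries a
power $\exp(-z^{\alpha+o(1)})$. The exponent $\alpha$ is determined exactly by a
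generalized Lyapunov exponent of the lossless sample. It is independent of the
strength of the loss, varies continuously with $p$, and crosses the diffusive
value $1/2$ on a line that we find in closed form.
\end{abstract}

\maketitle

Interference can bring a wave in a random medium to a halt \cite{Anderson}, and
in one dimension weak disorder is enough to do so \cite{Abrahams}. Transverse
localization \cite{DeRaedt} makes this process visible. The medium is invariant
along the propagation axis, which therefore acts as time. The scheme has been
realized in photonic lattices \cite{Schwartz,Lahini}, and El-Dardiry, Faez and
Lagendijk used it to map the build-up of localized microwaves between nylon
bars \cite{EFL}. They added a constant loss term to the paraxial equation and
concluded that dissipation only attenuates the localized wave.

Losses that vary in space act differently. Random absorption localizes the
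eigenmodes \cite{Basiri}, yet the normalized beam jumps between them
\cite{Tzortzakakis}, as has been observed with light \cite{Weidemann}. The
leading theory of these jumps is the optimization argument of Li, Chen and Wang
\cite{Li}, extended by Xing, Chen and Hu \cite{Xing}. It predicts a spreading
exponent $s/(1+s)$ in one dimension if the fraction of modes with decay rate
below $\epsilon$ scales as $\epsilon^s$. The argument is heuristic: it gives all
modes one localization length and ignores interference between them. It also
needs $s$ as input. For sparse absorbers in an otherwise ordered lattice, rare
lossless segments are known to give an ensemble-averaged power
$\exp(-cz^{1/4})$ \cite{Parris,Krapivsky,Longhi25,Longhi26}. In those models the
lossless segments are clean, so there is no Anderson localization inside them.

Here we solve the case in which the lossless medium is itself disordered, for
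the geometry of Ref.~\cite{EFL}. First, we determine $s$ exactly and find a
continuous family of exponents. Second, we prove the resulting laws for the
position, width and power of the beam in a single sample, with no assumption on
the modes. We know of no earlier derivation of this exponent.

\textit{Methods - } Bars of width $a$ and index $n_b>1$ are placed along the
whole $x$-axis, one of them starting at $x=0$. The air gaps are independent and
exponentially distributed with mean $1/\rho$. Each bar independently absorbs
with probability $p$, where $0<p<1$. After a complex conjugation, a rescaling of
$z$ and the removal of a phase, the paraxial equation of Ref.~\cite{EFL} becomes
\begin{equation}\label{eq:H}
i\partial_z\psi=H\psi,\qquad H=-\partial_x^2+W(x)-i\Gamma(x).
\end{equation}
Here $W=0$ in the bars and $W=\kappa^2=k_0^2(n_b^2-1)$ in the gaps, with $k_0$
the vacuum wave number. The loss is $\Gamma=\gamma>0$ in the absorbing bars and
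zero elsewhere. A further uniform loss would only multiply $\psi$ by an
exponential. The launch $\psi_0$ is any fixed function of compact support in the
Sobolev space $H^2$, with $\|\psi_0\|=1$. The power is $T(z)=\|\psi(z)\|^2$.

The solutions of $u''=Wu$, written as vectors $(u,u'/\kappa)$, are carried across
a lossless bar and a gap of length $g$ by
\begin{equation}
M_{\rm bar}=\begin{pmatrix}1&\kappa a\\0&1\end{pmatrix},\qquad
M_{\rm gap}(g)=\begin{pmatrix}\cosh\kappa g&\sinh\kappa g\\
\sinh\kappa g&\cosh\kappa g\end{pmatrix}.
\end{equation}
Let $M_n$ be a product of $n$ independent factors $M_{\rm gap}(g)M_{\rm bar}$,
and let $\Lambda(t)=\lim_n n^{-1}\ln\mathbb E\|M_n\|^t$ be the generalized
Lyapunov exponent. We define $s>0$ and $\alpha$ by
\begin{equation}\label{eq:s}
(1-p)\,e^{\Lambda(s)}=1,\qquad \alpha=\frac{s}{1+s}.
\end{equation}
Equations of this type go back to Kesten's work on random matrix products
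\cite{Kesten}.

\textit{Results - } Our main result holds for all $a,\kappa,\rho,\gamma>0$ and
$0<p<1$.

\begin{theorem}
For almost every sample the following hold as $z\to\infty$.

(i) $T(z)=\exp(-z^{\alpha+o(1)})$.

(ii) For every $\eta>0$ there is $c>0$ such that, for all large $z$, there is a
set $X_z$ of total length at most $z^\eta$, contained in
$z^{\alpha-\eta}\le|x|\le z^{\alpha+\eta}$, with
\begin{equation}
\int_{x\notin X_z}|\psi(z,x)|^2\,dx\le e^{-z^c}\,T(z).
\end{equation}
\end{theorem}

The normalized beam thus leaves every bounded region, at a rate whose exponent
does not involve $\gamma$. It does so without becoming wide. By (ii) and the
Cauchy--Schwarz inequality, the participation length
$(\int|\psi|^2)^2/\int|\psi|^4$ of a single sample is at most $z^{o(1)}$. This is
the observable used in Ref.~\cite{EFL}, and in one sample it can miss the escape.

The exponent obeys the explicit bounds
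\begin{equation}\label{eq:bounds}
\frac{p}{\kappa/\rho+\ln(1+\kappa a/2)}\le s\le\frac{p\rho}{\kappa}.
\end{equation}
They merge for thin bars, $\kappa a\to0$, where $\alpha\to p\rho/(\kappa+p\rho)$.
For any bar width, $\alpha$ increases continuously from $0$ to
$\rho/(\rho+\kappa)$ as $p$ goes from $0$ to $1$. Every exponent in $(0,1)$
therefore occurs. The escape is superdiffusive, $\alpha>1/2$, precisely when
\begin{equation}\label{eq:line}
p^2\rho^2>\kappa^2+(1-p)\,\kappa^2a\rho ,
\end{equation}
and $\alpha=1/2$ when equality holds.

\textit{Model - } We call the interval between two successive absorbing bars a
\emph{stretch}. Its \emph{quality} $Q$ is the norm of the transfer matrix of
$u''=Wu$ across it. The following picture guides the proof but is not used in
it. A stretch can hold a mode with decay rate of order $1/Q$, and the best
stretch within distance $R$ has $Q\approx R^{1/s}$. Its mode has amplitude about
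$\exp(-cR-zR^{-1/s})$, which is largest at $R\approx z^\alpha$. To make this
rigorous we must exclude slower modes at all energies, and exclude cancellations
among the nonorthogonal modes.

Below, $\delta>0$ is small and fixed. Positive constants $c,C$ may change from
line to line. They may depend on the model, on $\psi_0$ and on fixed choices such
as $\delta$, but not on $z$ or $R$. We write $G(E)=(H-E)^{-1}$. The evolution is
a contraction, so $T$ is nonincreasing and $\|H\psi(z)\|\le\|H\psi_0\|$. Hence
$\|\partial_x\psi\|\le C$, and
\begin{equation}\label{eq:sup}
\sup_x|\psi(z,x)|\le C\,T(z)^{1/4}.
\end{equation}
On an interval of length $a$, the equation $(H-E)u=f$ and the standard
interpolation inequalities give, with $k^2=1+|E|$,
\begin{equation}\label{eq:cell}
\|u'\|\le C(k\|u\|+\|f\|),\qquad \sup(|u|+|u'|)\le C(k^2\|u\|+\|f\|).
\end{equation}

We use two published tools. The first is Cartan's estimate
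\cite[Ch.~I, Thm.~11]{Levin}. Let $F$ be analytic in a disc of radius $6\varrho$,
with $|F|\le e^N$ there and $|F|\ge e^{-N}$ at the center, and let
$0<\lambda\le1/2$. Then $|F|\ge\exp[-CN\ln(1/\lambda)]$ in the concentric disc of
radius $\varrho$, outside discs whose radii sum to at most $\lambda\varrho$. The
second concerns an operator $Z$ with finite trace norm $\|Z\|_1$
\cite[Chs.~IV, V]{GK}:
\begin{equation}\label{eq:det}
|\det(1+Z)|\le e^{\|Z\|_1},\qquad
\|(1+Z)^{-1}\|\le e^{\|Z\|_1}/|\det(1+Z)|.
\end{equation}

\textit{Statistics of the stretches - } The limit $\Lambda$ exists by
submultiplicativity, is convex, and satisfies
$\mathbb E\|M_n\|^t\ge e^{n\Lambda(t)}$. Both matrices preserve the cone
$0\le v_2\le v_1$. In this cone a gap multiplies $v_1+v_2$ by $e^{\kappa g}$, and
a bar multiplies it by a factor between $1$ and $1+\kappa a/2$. Since $\|M_n\|$
is comparable to the sum of its entries,
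\begin{equation}
0\le\Lambda(t)+\ln(1-t\kappa/\rho)\le t\ln(1+\kappa a/2),\qquad 0\le t<\rho/\kappa .
\end{equation}
Thus $\Lambda$ increases continuously from $0$ to $\infty$ on this interval, and
Eq.~\eqref{eq:s} has a unique root. Setting $t=s$ and using $e^{-x}\ge1-x$ gives
Eq.~\eqref{eq:bounds}.

If $b=\kappa/\rho\ge1$, then $s<1$ and the left side of Eq.~\eqref{eq:line} is
smaller than the right. If $b<1$, then $e^{\Lambda(1)}$ is the larger eigenvalue
of $\mathbb E[M_{\rm gap}]M_{\rm bar}$. This matrix has trace
$(2+b\kappa a)/(1-b^2)$ and determinant $1/(1-b^2)$, and its other eigenvalue is
below $1$. So $s-1$ has the sign of the characteristic polynomial at $1/(1-p)$,
which is the sign of $p^2-b^2-(1-p)b\kappa a$. This proves Eq.~\eqref{eq:line}.

Apart from one stretch near the origin, the stretches are independent and
identically distributed. A stretch contains $n$ bars with probability $p(1-p)^n$,
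so
\begin{equation}\label{eq:moment}
\mathbb E\,Q^t\le C\sum_n(1-p)^n\,\mathbb E\|M_{n+1}\|^t<\infty\qquad(0<t<s).
\end{equation}
Put $L=\ln^2R$. Almost surely the following hold for all large $R$ and $z$.

(a) Every interval of length $\ell\ge L/2$ in $[-3R,3R]$ contains at least
$c\ell$ absorbing bars.

(b) Every stretch in $[-R,R]$ has $Q\le R^{1/s+\delta}$.

(c) At most $z^{(2s+3)\delta}$ stretches in $[-z^{\alpha+\delta},z^{\alpha+\delta}]$
have $Q>z^{1-\alpha-2\delta}$.

Each follows from the Borel--Cantelli lemma. For (a), use a Chernoff bound on
the distances between absorbing bars, which have an exponential moment. For (b),
use Eq.~\eqref{eq:moment}. For (c), Eq.~\eqref{eq:moment} with $t=s-\delta$ and
the identity $(1-\alpha)s=\alpha$ bound the expected number by
$Cz^{(2s+2)\delta}$. Markov's inequality is then applied on dyadic ranges of $z$.

\textit{Lower bound on the power - } We show that almost surely
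\begin{equation}\label{eq:lower}
T(z)\ge\exp(-z^{\alpha+o(1)}).
\end{equation}
The idea is to find a good stretch and to give one of its gaps a complex length,
which makes its mode grow. Cartan's estimate then carries a lower bound back to
real lengths. The use of analyticity in a random parameter in this way is
borrowed from Bourgain's approach to Wegner estimates \cite{Bourgain}.

\emph{Step 1: coupling to the launch.} For $\im E>0$ and $|E|\le1$, let
$\phi_\pm$ be the solutions of $H\phi=E\phi$ that are square integrable at
$\pm\infty$. The flux $j=\im(\bar\phi\phi')$ obeys $j'=-(\Gamma+\im E)|\phi|^2$.
At the right end of any absorbing bar, Eq.~\eqref{eq:cell} therefore gives
$-j\ge c(|\phi_-|^2+|\phi_-'|^2)$ for $\phi_-$. In terms of $y=\phi_-'/\phi_-$,
\begin{equation}\label{eq:y}
|y|\le C,\qquad \im y\le-c .
\end{equation}
The same holds for $-\phi_+'/\phi_+$ at the left end of any absorbing bar.
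Normalize $\phi_\pm$ to $1$ at the nearest such points to the right and left of
the support of $\psi_0$, and put $o_\pm(E)=\int\phi_\pm\psi_0\,dx$.

We claim that for all but finitely many $E_1\in(0,1/2)$, one of $|o_\pm|$ is
bounded below in an upper half-disc centered at $E_1$. Suppose this fails at
$E_1$. By Eq.~\eqref{eq:y} we can take limits along sequences $E\to E_1$. We get
two solutions at $E_1$ whose integrals against $\psi_0$ vanish. Their fluxes on
the support have opposite signs, so they are independent. Hence every solution
at $E_1$ has zero integral against $\psi_0$.

If this happens for infinitely many $E_1$, it happens for all complex $E$ by
analyticity. The solution $u$ of $(H-E)u=\psi_0$ that vanishes to the left of the
support then also vanishes to its right. It is an entire function of $E$ of
order at most $1/2$. Its norm is at most the inverse distance from $E$ to the
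half-strip $\re E\ge0$, $-\gamma\le\im E\le0$, which contains the numerical range
of $H$. The Phragm\'en--Lindel\"of and Liouville theorems give $u=0$, which is
impossible. This proves the claim.

We may thus choose an arbitrarily small rational $E_1>0$ and a half-disc of
rational radius. There are countably many choices, so it suffices to treat each
separately. By symmetry we take the overlap that is bounded below to be $o_-$.
It does not depend on the sample to the right of the support.

\emph{Step 2: barriers.} A \emph{block} consists of $m$ lossless bars, each
followed by a gap, with the last gap at least $g_*=\kappa^{-1}\ln2$. Let
$\mathcal D$ be the disc $|y-\kappa|\le|y+\kappa|/2$. At $E=0$ the transfer
matrices map the half-plane $\re y>0$ of logarithmic derivatives into itself. A
gap multiplies $(y-\kappa)/(y+\kappa)$ by $e^{-2\kappa g}$. So a block maps
$\mathcal D$ into its interior.

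The second row of the block's matrix $M$ is at most $\coth(\kappa g_*)$ times
the first. A solution entering with $y\in\mathcal D$ is therefore amplified by
\begin{equation}
|M_{11}+M_{12}\,y/\kappa|\ge M_{11}+M_{12}/3\ge2c_1\|M\|,
\end{equation}
with $c_1$ independent of $m$. Put $\Xi=\ln(c_1\|M\|)$ and fix
$t\in(s,s+\delta)$ with $t<\rho/\kappa$. The exponential law has no memory and
the matrices are nonnegative, so
\begin{equation}
\mathbb E[e^{t\Xi};\text{block}]\ge c\,(1-p)^m\,\mathbb E\|M_m\|^t
\ge c\,e^{m[\Lambda(t)-\Lambda(s)]}\longrightarrow\infty .
\end{equation}
If $\mathbb P(\Xi\ge x;\text{block})\le e^{-(s+\delta)x}$ held for all $m$ and
all $x>0$, the left side would stay bounded. Hence there are $m$ and $x_0>0$ with
$\mathbb P(\Xi\ge x_0;\text{block})>e^{-(s+\delta)x_0}$. This remains true if all
gaps are also required to be below a large constant. Call such blocks
\emph{good}. By compactness there is $E_b>0$ such that, for complex $|E|\le E_b$,
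every good block maps $\mathcal D$ into $\mathcal D$ and amplifies by at least
$e^{x_0}$.

\emph{Step 3: traps.} A \emph{trap} consists of the following, from left to right:
\begin{enumerate}
\item an absorbing bar and a gap with length in $[g_1,g_1+1]$;
\item $n$ good blocks;
\item a lossless bar and a gap with length in $[g_2,g_2+1]$;
\item $l$ lossless bars separated by gaps shorter than $\tau$;
\item a central gap of length $g$ in a small interval $I$;
\item a sequence obeying conditions 1--4 when read from right to left.
\end{enumerate}
Only $n$ will depend on $z$. With $\epsilon=e^{-2nx_0}$, a given group of $O(n)$
consecutive bars forms a trap with probability at least $c\,\epsilon^{s+\delta}$.
The \emph{core} $[x_-,x_+]$ consists of parts 4 and 5 and the counterpart of 4.

Let $\beta=\sqrt{\kappa^2-E}$. A gap multiplies $(y-\beta)/(y+\beta)$ by
$e^{-2\beta g}$. Take $E_b$ small and $g_1$ large. Then part 1 sends every $y$
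obeying Eq.~\eqref{eq:y} into $\mathcal D$. For $g_2$ large, part 3 sends
$\mathcal D$ to within $\tau$ of $\beta$. We now fix $E_1<E_b/2$.

Let $y_\pm(E)=\mp\phi_\pm'/\phi_\pm$ at $x_\pm$. Let $y_\pm^0(E)$ be the values
obtained by entering the good blocks with $y=\kappa$ instead. The functions
$y^0_\pm$ are analytic for $|E|<E_b$ and real for real $E$. Conservation of the
Wronskian shows that the difference of two logarithmic derivatives is divided by
the product of the two amplifications. Hence $|y_\pm-y^0_\pm|\le C\epsilon$ for
$\im E>0$.

Continue the data $(\phi,\phi')=(1,y_-)$ from $x_-$ across the core, and put
$D(g,E)=\phi'(x_+)+y_+\phi(x_+)$. This function is entire in $g$. Define $D^0$ in
the same way from $y^0_\pm$, so that $|D-D^0|\le C\epsilon$. For a trap to the
right of the launch, the Green function gives
\begin{equation}\label{eq:green}
(G(E)\psi_0)(x_+)=\frac{O(E)}{D(g,E)},\qquad O(E)=\frac{o_-(E)}{\phi_-(x_-)},
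\end{equation}
and $O$ does not depend on $g$.

As $\tau\to0$, $D^0$ tends uniformly to the corresponding function for two slabs
of width $la$ in air. Let $k=\sqrt{E_1}$ and $\tan\chi=\beta(E_1)/k$, with
$0<\chi<\pi/2$. Since $E_1$ is small, we can choose $l$ with $\chi<kla<2\chi$.
The logarithmic derivative after the first slab is then
$k\tan(\chi-kla)\in(-\beta,0)$. So for one separation $\bar g>0$ the two slabs
have an even bound state $\phi$ at $E_1$. At this zero of the limiting function,
its $E$-derivative is $-\int\phi^2<0$. Its $g$-derivative is $\beta^2\phi^2>0$,
evaluated at the midpoint.

For small $\tau$, the Weierstrass preparation theorem therefore gives, on a
fixed complex neighborhood of $(\bar g,E_1)$,
\begin{equation}\label{eq:prep}
D^0(g,E)=U(g,E)\,[E_0(g)-E],\qquad c\le|U|\le C .
\end{equation}
The function $E_0$ is analytic. For real $g$ it is real, with $c\le E_0'\le C$.
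These bounds are uniform in $n$ and in the other gaps of the trap. Choose $\tau$,
$I\ni\bar g$ and $t_0>0$ so small that for $g\in I$ the disc
$|E-E_0(g)|\le2t_0$ lies in this neighborhood and its upper half lies in the
half-disc of Step 1.

\emph{Step 4: a complex gap.} Put $R=z^{\alpha+\delta}$, and choose $n$ so that
$\epsilon$ is comparable to $z^{\alpha-1}$. Take about $R$ bars whose indices
start at a fixed value beyond the launch, and divide them into disjoint groups
of the size of a trap. Since $R\epsilon^{s+\delta}\ge cz^{\alpha\delta}$, the
probability that no group is a trap is at most $\exp(-cz^{\alpha\delta}/\ln z)$.
Select the first trap. Condition on its index and on every variable except its
central gap $g$, which then has a bounded density on $I$.

Almost surely $x_-\le CR$ for large $z$. The logarithmic derivative of $\phi_-$
is bounded at $x_-$ and at its normalization point. Gronwall's inequality and
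Step 1 then give, in the half-disc and for large $z$,
\begin{equation}
e^{-C_0R}\le|O(E)|\le e^{C_0R}.
\end{equation}
These conditions do not involve $g$.

Let $h=C_1R/z$, so that $1/z\ll\epsilon\ll h\ll1$. Fix $g_0\in I$, write
$E_0=E_0(g_0)$, and define
\begin{equation}
F(g)=\int e^{-iEz-z(E-E_0)^2}\,\frac{O(E)}{D(g,E)}\,dE
\end{equation}
along the segment $\im E=C_2h$, $|\re E-E_0|\le t_0$. Choose $C_2$ so that
$|E_0(g)-E_0|\le C_2h/2$ for complex $|g-g_0|\le13h$. For these $g$,
Eq.~\eqref{eq:prep} gives $|D|\ge ch$ on the segment. So $F$ is analytic there
and $|F|\le e^{CR}$.

At $g=g_0+ih$ we have $\im E_0(g)\ge c_2h$, with $c_2$ independent of $C_1$.
Lower the segment to $\im E=1/z$. By Rouch\'e's theorem it crosses exactly one
zero of $D$, at distance $O(\epsilon)$ from $E_0(g)$. Cauchy's estimate gives
$|\partial_ED|\le C$ at this zero. As $zh^2=o(R)$, the residue has modulus at
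least
\begin{equation}
\exp[(c_2C_1/2-C_0-o(1))R].
\end{equation}
The lowered segment contributes at most $Ch^{-1}e^{C_0R}$, and the two vertical
sides at most $e^{CR-zt_0^2}$. For $C_1>6C_0/c_2$ we conclude that
$|F(g_0+ih)|\ge1$. Cartan's estimate with $\varrho=2h$ and $\lambda=1/z$ now gives
\begin{equation}\label{eq:F}
|F(g)|\ge e^{-CR\ln z}
\end{equation}
for all real $g\in[g_0-h,g_0+h]$ outside a set of length $4h/z$.

For real $g\in I$, Eq.~\eqref{eq:green} equals
$i\int_0^\infty e^{iEt}\psi(t,x_+)\,dt$. This is at most $C/h$ in modulus on the
whole line $\im E=C_2h$. Extending the segment to that line and doing the
Gaussian integral yields
\begin{equation}
F(g)=i\sqrt{\frac\pi z}\int_0^\infty e^{iE_0(t-z)-(t-z)^2/4z}\,\psi(t,x_+)\,dt+O(e^{-cz}).
\end{equation}
By Eq.~\eqref{eq:sup} and the monotonicity of $T$, we get
$|F(g)|\le CT(z/2)^{1/4}+Ce^{-cz}$. Cover $I$ by intervals of length $2h$ and
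apply Eq.~\eqref{eq:F} in each. Then $T(z/2)\ge e^{-CR\ln z}$, except with
conditional probability $C/z$. The failure probabilities are summable along
$z=2^j$. Since $T$ is monotone and $\delta$ is arbitrary, Eq.~\eqref{eq:lower}
follows.

\textit{Resolvent estimates - } From now on we fix a sample obeying (a)--(c) and
Eq.~\eqref{eq:lower}, and take $R$ large. Let $H_R$ be obtained from $H$ by
setting $\Gamma=\gamma$ everywhere outside the stretches contained in $[-R,R]$.
It agrees with $H$ on $|x|\le R-L$. Its absorbing region splits into \emph{cells}
of length $a$, namely the absorbing bars and a tiling of the two outer
half-lines. By (a), every interval of length $\ell\ge L$ contains at least
$c\ell$ cells.

For $0<\mu\le1$, let $S$ be the union of the remaining stretches with $Q>1/\mu$.
Put $H'=H_R-i\mu1_S$, and let $\Gamma'$ be its total loss. We write $G_R$ and
$G'$ for the resolvents, and set $K=L^2$. By (b), $H'=H_R$ when
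$\mu=R^{-1/s-\delta}$.

\begin{lemma}\label{lem:obs}
For real $E$, $u\in H^2$ and $f=(H'-E)u$,
\begin{equation}\label{eq:obs}
\|u\|^2\le A\,\big(\|\sqrt{\Gamma'}u\|^2+\|f\|^2\big)
\end{equation}
with $A=L^C/\mu$. For $|E|\ge K$ one can take $A=C$.
\end{lemma}

\begin{proof}
Let $E\le0$. Then $\|u'\|^2+|E|\|u\|^2\le\|u\|\|f\|$, which gives $A=C$ for
$E\le-1$. Together with the Poincar\'e inequality
$\|u\|^2\le CL^2(\|u'\|^2+\|u\|^2_{\rm cells})$, it gives $A=CL^4$ for all $E\le0$.

Let $E=k^2\ge K$. We use the geometric control argument familiar from damped
waves \cite{BurqJoly}. The function $\mathcal E=|u|^2+|u'|^2/k^2$ obeys
$|(\sqrt{\mathcal E})'|\le(C\sqrt{\mathcal E}+|f|)/k$. On an interval $J$ of
length $k$, Gronwall's inequality gives
$\|u\|_J^2\le Ck\min_J\mathcal E+C\|f\|_J^2$. This interval contains at least
$ck$ cells. On each of them Eq.~\eqref{eq:cell} gives
$\min\mathcal E\le C(\|u\|^2_{\rm cell}+\|f\|^2_{\rm cell})$. Summing over the
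cells and then over the intervals gives $A=C$.

Let $0\le E=k^2\le K$, and let $J=(x_1,x_2)$ be a stretch not in $S$. Let $h_1$
and $h_2$ solve $h''=Wh$, with $h_i(x_i)=1$, $h_1'(x_1)=\kappa$ and
$h_2'(x_2)=-\kappa$. Treat $Wu-f$ as a source for $u''+k^2u$, and use
$|\sin kx|\le k|x|$. This gives
\begin{equation}
|u(x)|\le m_1[1+\kappa(x-x_1)]+\int_{x_1}^x(x-x')\,W(x')\,|u(x')|\,dx',
\end{equation}
where $m_i=|u(x_i)|+(|u'(x_i)|+\int_J|f|)/\kappa$. The function $m_1h_1$ satisfies
this relation with equality, and the kernel is nonnegative. Hence
$|u|\le m_1h_1$, and likewise $|u|\le m_2h_2$. The growth at zero energy thus
controls the growth at every positive energy.

The Wronskian $h_1'h_2-h_1h_2'$ is at most $2\kappa Q$. Convexity gives
$|h_i'|/h_i\ge\kappa/(1+\kappa L)$. It follows that $h_1h_2\le(1+\kappa L)Q$, and
so
\begin{equation}
\|u\|_J^2\le CL^2\,m_1m_2/\mu .
\end{equation}
Bound $|u(x_i)|+|u'(x_i)|$ by Eq.~\eqref{eq:cell} in the two adjacent cells, and
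sum over $J$. On the cells and on $S$ we have $\Gamma'\ge\min(\gamma,\mu)$, which
completes the proof.
\end{proof}

The next lemma is a Combes--Thomas estimate \cite{CombesThomas}. Its weight
varies only inside the absorbers, so that the decay rate does not depend on $A$.

\begin{lemma}\label{lem:CT}
Suppose that Eq.~\eqref{eq:obs} holds at $\re E$ with $A\ge1$, and that
$|\im E|\le c/A$. Then $\|G'(E)\|\le CA$. If also $|\re E|\le2K$, then for any
sets $X$ and $Y$,
\begin{equation}
\|1_XG'(E)1_Y\|\le CA\,e^{-c\,{\rm dist}(X,Y)/L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be a bounded smooth real function, constant on each stretch, with
$|\theta'|,|\theta''|\le c_3/L$. If $|\re E|>2K$ we take $\theta=0$. Put
$v=e^\theta u$ and $\tilde f=e^\theta(H'-E)u$. Then $(H'-E)v=\tilde f-r$, where
$r=2\theta'v'+(\theta''-\theta'^2)v$ is supported in the cells. For small $c_3$,
Eq.~\eqref{eq:cell} gives
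$\|r\|\le Cc_3(\|\sqrt{\Gamma'}v\|+\|\tilde f\|)$. The imaginary part of
$\langle v,\tilde f-r\rangle$ then yields
\begin{equation}
\|\sqrt{\Gamma'}v\|^2\le2\|v\|\|\tilde f\|+\|\tilde f\|^2+2|\im E|\,\|v\|^2 .
\end{equation}
Inserting this in Eq.~\eqref{eq:obs} gives
\begin{equation}
\|v\|^2\le CA\big(\|v\|\|\tilde f\|+\|\tilde f\|^2+|\im E|\,\|v\|^2\big).
\end{equation}
For $|\im E|\le c/A$ the last term is absorbed, and $\|v\|\le CA\|\tilde f\|$.
The adjoint of $H'$ is its complex conjugate, so the case $\theta=0$ proves that
$H'-E$ is invertible. Finally, let $\theta$ vanish on $Y$ and rise by $c/L$ across
each cell away from $Y$, up to a large cap. The density of cells gives
$\theta\ge c\,{\rm dist}(X,Y)/L-C$ on $X$.
\end{proof}

Put $\psi_R(z)=e^{-izH_R}\psi_0$ and $\xi=(H+i)\psi_0$. Laplace inversion gives
\begin{equation}\label{eq:contour}
\psi_R(z)=e^{-z}\psi_0+\frac1{2\pi i}\int_{\im E=1}e^{-iEz}\,\frac{G_R(E)\xi}{E+i}\,dE .
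\end{equation}
By Plancherel's theorem, $\int\|G_R(x+i)\xi\|^2dx\le\pi\|\xi\|^2$. Consider a
horizontal line with $|\im E|\le1/2$. The resolvent identity and the
Cauchy--Schwarz inequality show that, for $K'\ge0$,
\begin{equation}\label{eq:rays}
\int_{|\re E|\ge K'}\frac{\|G_R(E)\xi\|}{|E+i|}\,|dE|
\le\frac{C\,(1+\sup\|G_R\|)}{\sqrt{1+K'}},
\end{equation}
with the supremum taken over the path of integration. Since $\|G_R\|\le C$ at
large $|\re E|$, the contour can be moved without contributions from infinity.

\begin{lemma}\label{lem:trunc}
For all $z>0$, $\ \|\psi(z)-\psi_R(z)\|\le e^{-R/L^2}+Ce^{-cz}$.
\end{lemma}

\begin{proof}
Subtract Eq.~\eqref{eq:contour} for $R$ from the same equation for $2R$, and use
$G_{2R}-G_R=G_{2R}(H_R-H_{2R})G_R$. The middle factor is bounded and supported in
$|x|\ge R-L$. Let $K'=\ln^4(2R)$, which lies between $K$ and $2K$. Deform the
contour into the real segment $[-K',K']$, two vertical segments down to
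$\im E=-c$, and two horizontal rays. Lemmas~\ref{lem:obs} and \ref{lem:CT} apply
to both operators, with $A\le R^C$ on the real segment and $A=C$ elsewhere. The
three segments contribute at most $R^Ce^{-cR/L}$. By Eq.~\eqref{eq:rays}, the
rays contribute at most $Ce^{-cz}/\ln^2R$. Now sum over the scales $2^jR$,
$j\ge0$. Duhamel's formula shows that $\psi_{2^jR}(z)\to\psi(z)$.
\end{proof}

\textit{Power and position of the beam - } To finish the proof of (i), take
$R=z^\alpha$ and $\mu=R^{-1/s-\delta}$, so that $H'=H_R$. Move the contour in
Eq.~\eqref{eq:contour} to $\im E=-c/A$. This gives
$\|\psi_R(z)\|\le e^{-z}+CAe^{-cz/A}$, where $z/A=z^{\alpha-\alpha\delta}/L^C$.
With Lemma~\ref{lem:trunc} we obtain $T(z)\le\exp(-z^{\alpha-\delta})$ for large
$z$. Together with Eq.~\eqref{eq:lower}, this proves (i).

For (ii), take $R=z^{\alpha+\delta}$ and $\mu=z^{\alpha-1+2\delta}$. Let $\delta$
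be so small that $\alpha+2\delta<1$ and $(2s+4)\delta<\alpha$. By (c), the length
of $S$ obeys $|S|\le Lz^{(2s+3)\delta}$. Let $X_z$ be the set of points within
distance $d=z^{(2s+4)\delta}$ of $S$. Its length is $z^{O(\delta)}$. Property (b),
used at a smaller scale, shows that $S$ avoids $|x|\le z^{\alpha-O(\delta)}$. So
$X_z$ has the size and position required in (ii) when $\delta$ is small enough.

The resolvent $G'$ is analytic in the strip $|\im E|\le\nu=c\mu/L^C$, with norm
at most $C/\nu$. We first find a line in this strip on which $G_R$ is not too
large. Let $Z(E)=i\mu1_SG'(E)1_S$. The resolvent identity gives
\begin{equation}\label{eq:BS}
G_R=G'-i\mu\,G'1_S(1+Z)^{-1}1_SG',\qquad (1+Z)^{-1}=1-i\mu1_SG_R1_S .
\end{equation}
Let $G_0=(1-\partial_x^2)^{-1}$. Either resolvent $G$ can be written as
$G_0-G_0VG_0+G_0VGVG_0$, where $V$ is a multiplication operator with
$\|V\|\le CK$ for $|\re E|\le2K$. The operator $1_SG_0^{1/2}$ has squared
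Hilbert--Schmidt norm $|S|/2$. Therefore
\begin{equation}
\|1_SG1_S\|_1\le CK^2|S|\,(1+\|G\|).
\end{equation}
Set $N=L^C(1+|S|)$ with $C$ large. Then $\|Z\|_1\le N$ in the strip, for
$|\re E|\le2K$. At $\im E=\nu/100$ we have $\|G_R\|\le100/\nu$, so that
$\|(1+Z)^{-1}-1\|_1\le N$ as well. By Eq.~\eqref{eq:det}, the function
$\Delta=\det(1+Z)$ obeys $|\Delta|\le e^N$ in this region and
$|\Delta|\ge e^{-N}$ at $\im E=\nu/100$.

Apply Cartan's estimate to $O(K/\nu)$ discs centered at this height, with spacing
$\nu/100$, $\varrho=3\nu/100$ and $\lambda=c\nu/K$. The exceptional discs have
total radius below $\nu/1000$, and $\ln(1/\lambda)\le L$. Hence there is
$\nu'\in[\nu/200,\nu/100]$ such that $|\Delta|\ge e^{-CNL}$ for $\im E=-\nu'$ and
$|\re E|\le K$. Equations~\eqref{eq:det} and \eqref{eq:BS}, together with the
bound $\|G_R\|\le C$ for $|\re E|\ge K$, give
\begin{equation}
\|G_R(E)\|\le e^{CNL},\qquad NL\le z^{(2s+3)\delta+o(1)} .
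\end{equation}
This holds on the whole line $\im E=-\nu'$ and on the boundary of the rectangle
$|\re E|\le K$, $|\im E|\le\nu'$.

Let $\Pi=-(2\pi i)^{-1}\oint G_R\,dE$ be the Riesz projection of $H_R$ for this
rectangle. Write $G_R=G'-i\mu G'1_SG_R$. The first term is analytic inside the
rectangle and integrates to zero. Lemma~\ref{lem:CT}, applied to the second,
gives
\begin{equation}\label{eq:Pi}
\|(1-1_{X_z})\Pi\|\le e^{CNL-cd/L}\le\exp(-z^{(2s+3)\delta}).
\end{equation}
Every superposition of slow modes is thus concentrated on $X_z$, whatever
cancellations occur in it.

Now move the contour in Eq.~\eqref{eq:contour} to $\im E=-\nu'$. The integral
around the rectangle is a vector $\psi_S$ with $\Pi\psi_S=\psi_S$. By
Eq.~\eqref{eq:rays}, the rest has norm at most $e^{-z}+e^{CNL-\nu'z}$, where
$\nu'z=z^{\alpha+2\delta-o(1)}$. Lemma~\ref{lem:trunc} and Eq.~\eqref{eq:lower}
then give
\begin{equation}
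\|\psi(z)-\psi_S\|\le\exp(-z^{\alpha+\delta-o(1)})\le e^{-z^\alpha}\|\psi(z)\|
\end{equation}
for large $z$. Together with Eq.~\eqref{eq:Pi}, this proves (ii). \qed

\textit{Conclusion and Discussion - } The insensitivity of transverse
localization to dissipation found in Ref.~\cite{EFL} relies on the loss being
uniform. If any fraction $0<p<1$ of the bars absorbs, the surviving light moves
to ever more distant lossless stretches. The single exponent $\alpha$ governs
both its displacement and its attenuation.

The theorem establishes the scaling form proposed in Refs.~\cite{Li,Xing} for
this system and supplies the exponent that those arguments take as input. Their
values $1/2$ and $2/3$ appear here as two points in a continuous range. The
mechanism is that disorder inside a lossless stretch shields a mode exponentially
well, while such stretches are exponentially rare. The two exponentials combine
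into a power law. In a clean stretch the shielding is only algebraic
\cite{Parris,Longhi26}. A related competition gives power laws for classical
diffusion in a random force field with dilute absorbers \cite{LeDoussal}.

Our results are asymptotic and concern the paraxial equation in an infinite
sample. They fix the exponents but not the prefactors, and they do not cover
$p=1$. They do not conflict with the measurements of Ref.~\cite{EFL}. By
Duhamel's formula the field differs from the lossless one by at most $\gamma z$
in norm, so the escape cannot be seen while $\gamma z\ll1$. For the nominal
parameters of that experiment (9.2 GHz, $n_b=1.73$ and a mean gap of 10 mm) one
has $\kappa/\rho\approx2.7$. Equation~\eqref{eq:bounds} then predicts a
subdiffusive escape with $\alpha<0.27$. Doping a controlled fraction of the bars
and following the position of the normalized beam would test the dependence on
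$p$.

\end{document}
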